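# Hilbert Schemes of Low Degree Toric Fano Threefolds via Canonical Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of the theorem of Christophersen and Ilten locating the Gorenstein toric Fano threefolds of degree at most twelve in their Hilbert schemes. Such a threefold is either unobstructed or a divisor on a distinguished fourfold, and its position is read off from that fourfold. The classification of reflexive polytopes is not used.

Keywords: Fano threefolds, toric geometry, Hilbert schemes, canonical curves, spinor variety

MSC: 14J45, 14C05, 14D15, 14M25

## 1. Introduction

Let $X\subset\mathbb P^{g+1}$ be an anticanonically embedded Gorenstein toric Fano threefold over $\mathbb C$, of degree $d=2g-2\le 12$. Let $\mathcal H_d$ be the Hilbert scheme containing $[X]$.

**Problem.** Find the components of $\mathcal H_d$ that pass through $[X]$.

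Christophersen and Ilten [CI] solved this by running through the Kreuzer–Skarke list and computing triangulations, obstruction equations and primary decompositions by machine. We derive the answer from the equations of a curve section of $X$.

### 1.1. Irreducible Components

For $d=4,6,8$ the relevant component is that of the complete intersections $V_d$. For $d=10,12$ we use the names of [CI], in which the subscript is the dimension. Scrolls and their divisor classes are recalled in §4.

| $d$ | Component | General member |
|---|---|---|
| 10 | $B_{85}$ | section of $G(2,5)$ by two hyperplanes and a quadric |
| 10 | $B_{84}$, $B_{84}^\dagger$ | divisor $3H-2F$ on a scroll of type $(1,1,1,1)$, resp. $(2,2,0,0)$ |
| 10 | $B_{88}^\dagger$ | quintic on the Veronese cone $\mathbb P(1,1,1,2,2)$ |
| 12 | $B_{98}$ | linear section of the spinor tenfold $\Sigma\subset\mathbb P^{15}$ |
| 12 | $B_{99}$, $B_{97}$ | quadric section of $\mathbb P^2\times\mathbb P^2$, resp. of the cone over $(\mathbb P^1)^3$ |
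| 12 | $B_{96}$, $B_{99}^\dagger$ | divisor $3H-3F$ on a scroll of type $(2,1,1,1)$, resp. $(4,1,0,0)$ |

### 1.2. Main Result

A *del Pezzo fourfold* will mean an arithmetically Gorenstein fourfold in $\mathbb P^{g+1}$ with $h$-vector $(1,g-3,1)$. We attach a fourfold $Y\supset X$ to $X$ in two situations.

- If $g\ge6$ and the ideal of $X$ is not generated by quadrics, its quadrics define a scroll or a Veronese cone $Y$.
- If $g=7$ and $X$ is a quadric section of a del Pezzo fourfold $Y$, we say that $X$ has *del Pezzo type*. Then $Y$ is defined by the nine quadrics that occur in the linear syzygies of $X$. We write $\rho$ for the number of independent quadratic relations among these quadrics.

**Theorem 1.1.** *Let $X$ be a Gorenstein toric Fano threefold of degree $d$. For $d=4,6,8$, the scheme $\mathcal H_d$ is smooth at $[X]$, and $[X]$ lies on the component of $V_d$. For $d=10,12$, the irreducible components through $[X]$ are exactly those in Tables 1 and 2. In the starred cases $[X]$ also lies on an embedded component, which parametrizes singular threefolds.*

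**Table 1.** Degree ten.

| Case | Components |
|---|---|
| ideal generated by quadrics | $B_{85}$ (smooth point) |
| $Y$ of type $(1,1,1,1)$ | $B_{84}$ |
| $Y$ of type $(2,1,1,0)$ | $B_{84},B_{85}$ |
| $Y$ the Veronese cone | $B_{85},B_{88}^\dagger$ |
| $Y$ of type $(2,2,0,0)$ or $(3,1,0,0)$ | $B_{84},B_{85},B_{84}^\dagger$ |

**Table 2.** Degree twelve.

| Case | Components |
|---|---|
| ideal generated by quadrics, not of del Pezzo type | $B_{98}$ (smooth point) |
| del Pezzo type, $Y$ not a cone | $B_{99}$ |
| del Pezzo type, vertex of $Y$ a point outside $X$ | $B_{97}$ if $\rho=2$, otherwise $B_{99}$ |
| del Pezzo type, vertex of $Y$ a point of $X$ | $B_{97},B_{98}$ if $\rho=2$, otherwise $B_{98},B_{99}$ |
| del Pezzo type, vertex of positive dimension | $B_{97},B_{98},B_{99}$ |
| $Y$ of type $(2,1,1,1)$ | $B_{96}$ |
| $Y$ of type $(2,2,1,0)^*$ | $B_{96},B_{98}$ |
| $Y$ of type $(3,1,1,0)^*$ | $B_{96},B_{97},B_{98}$ |
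| $Y$ of type $(3,2,0,0)^*$ | $B_{97},B_{98},B_{99}$ |
| $Y$ of type $(4,1,0,0)^*$ | $B_{97},B_{98},B_{99},B_{99}^\dagger$ |

The tables of [CI] name the varieties by their numbers in the Graded Ring Database. Ours cover the same varieties, but sort them by conditions that can be checked by linear algebra on their binomial equations. Recovering the numbers means evaluating these conditions on the database entries, which we have not done.

The proof has three parts.

1. The syzygies of a curve section show that $X$ is unobstructed or lies on a fourfold $Y$ as above (§§2–3).
2. On scrolls and the Veronese cone, toric threefolds have three shapes of equation, which we deform directly (§§4, 5, 7).
3. Sextic del Pezzo fourfolds are governed by linear spaces on $\Sigma$. The two families of maximal linear spaces give $B_{99}$ and $B_{97}$ (§6).

### 1.3. Earlier Work

The result, the list of components, and the use of scroll deformations for this problem come from [CI]. Trigonal Fano threefolds were classified in [CPS], and rolling factors deformations are studied in [St]. Lemma 2.2 belongs to the extension theory of canonical curves developed by Wahl and in [CLM, St, CDS].

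Ranestad and Schreyer [RS] found the spinor variety in the deformations of the algebra with Hilbert function $(1,4,1)$. We rederive what we need of this. The two resulting components are those called Tom and Jerry by Reid, see [BRS].

Kaloghiros and Petracci [KP] treat one of the degree twelve threefolds using Altmann's versal deformations. Petracci obtains embedded points in moduli by similar means [P2], and the non-smoothability argument in §5 is the one of [P1].

## 2. Deformation Theory Methods

### 2.1. Curve Sections

Let $\mathcal U_g\subset\mathcal H_d$ be the open set of arithmetically Cohen–Macaulay threefolds having a smooth canonical curve $C\subset\mathbb P^{g-1}$ as a linear section. Its members are normal and arithmetically Gorenstein, with $\omega_X=\mathcal O_X(-1)$. They have the same graded Betti numbers as $C$.

The toric threefolds belong to $\mathcal U_g$. Indeed, coning over a unimodular triangulation of the boundary shows that a reflexive $3$-polytope is normal, and one then applies Hochster's theorem, Bertini's theorem and adjunction. From now on $X$ is any member of $\mathcal U_g$, unless it is said to be toric.

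We use the following facts about canonical curves of genus $6$ and $7$, from [Sch] and [M].

- If $I_C$ is not generated by quadrics, its quadrics define a smooth surface of minimal degree. Either this is a scroll and $C\sim3H-(g-4)F$, or it is the Veronese surface and $C$ is a plane quintic.
- If $I_C$ is generated by quadrics, one of the following holds.
  - **(A)** $C$ is a quadric section of an integral arithmetically Gorenstein surface $S$ with $h$-vector $(1,g-3,1)$. This is always so for $g=6$.
  - **(B)** $g=7$, and $C$ is a transversal linear section of $\Sigma$.
  - **(C)** $g=7$, and $C$ is the complete intersection of two divisors of class $2H-F$ on the $\mathbb P^2$-bundle of a quartic scroll.

For $g=7$ these three cases have respectively $9$, $0$ and $3$ linear second syzygies.

### 2.2. Extensions

An *extension* of a homogeneous ideal $I\subset\mathbb C[x]$ is a homogeneous ideal of $\mathbb C[x,y]$ which reduces to $I$, and on whose quotient the new variables $y$ form a regular sequence. Equivalently, the generators and syzygies of $I$ lift. Thus $X$ is an extension of $C$.

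**Lemma 2.1.** *Let $g=6$ or $7$. If $I_X$ is not generated by quadrics, its quadrics define a fourfold of minimal degree. In case (A), $X$ is a quadric section of a del Pezzo fourfold.*

*Proof.* The syzygies of a surface of minimal degree are linear. They lift to syzygies of $I_X$, which cannot involve the minimal cubic generators. This proves the first claim.

In case (A), let $q_0$ be the column of quadrics of $S$, let $A_0$ be their matrix of linear syzygies, and let $Q_0$ be the remaining quadric. The syzygies lift to
$$Aq+(y_1a_1+y_2a_2)Q=0$$
with constant columns $a_i$. We show that $a_i=0$, so that $q$ defines an extension of $S$. The coefficient of $y_i$ gives $A_0q'+A'q_0+a_iQ_0=0$. For every second syzygy $r$, that is, every row with $rA_0=0$, we get
$$(ra_i)\,Q_0=-rA'q_0 .$$

If $g=7$, the second syzygies are linear, so $ra_i\in I_S$ forces $ra_i=0$. The resolution of $S$ is self-dual and minimal, so no nonzero constant column is killed by all $r$.

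If $g=6$, we may take $A_0$ skew-symmetric and $r=q_0^{t}$ [BE]. Then $(q_0^ta_i)Q_0\in I_S^2$. The quadric $q_0^ta_i$ is therefore singular along the nondegenerate surface $S$, so it is zero. ∎

**Lemma 2.2.** *Let $g=7$, and suppose that $I_C$ is generated by quadrics, $h^0(N_C(-2))=0$ and $h^0(N_C(-1))\le16$. Then $h^0(N_X)\le98$. If moreover $K\subset\mathbb C^{16}$ is an extension of the cone over $C$ that is invariant under no nonzero translation, then $X$ is the pullback of $K$ by a linear map.*

*Proof.* Filtering the coordinate ring of $X$ by powers of $(y_1,y_2)$ gives
$$h^0(N_X)\le h^0(N_C)+2h^0(N_C(-1))\le66+32.$$

The terms linear in $y$ of an extension in $m$ new variables define a linear map $\mathbb C^m\to H^0(N_C(-1))$. This map determines the extension, since two choices of the terms quadratic in $y$ differ by sections of $N_C(-2)$.

Differentiating the equations of $K$ gives a map $\partial\colon\mathbb C^{16}\to H^0(N_C(-1))$. The pullback of $K$ by $(x,y)\mapsto x+\lambda(y)$ is the extension belonging to $\partial\circ\lambda$. By uniqueness, $K$ is invariant under $\ker\partial$. So $\partial$ is injective, hence bijective, and every extension is such a pullback. ∎

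### 2.3. Cone Points

**Lemma 2.3.** *Suppose that the blow-up $\pi\colon\tilde X\to X$ of a point $p$ is smooth, and that its exceptional divisor is a smooth del Pezzo surface $S$ of degree $6$ or $7$ with normal bundle $\omega_S$. Then the germ of $\mathcal H_d$ at $[X]$ is smooth over, respectively,*
$$\{ab_1=ab_2=0\}\subset\mathbb C^3\qquad\text{or}\qquad\{ab=b^2=0\}\subset\mathbb C^2 .$$
*The threefolds over the origin keep the singularity $(X,p)$, and the others are smooth.*

*Proof.* By [A], these schemes are the versal bases of the anticanonical cones over $S$, and their non-central fibres are smooth. Since $S$ is toric, Bott vanishing gives
$$H^1(\omega_S^{-k})=H^1(T_S\otimes\omega_S^{-k})=0\qquad(k\ge0).$$
By Grauert's criterion [G], these vanishings imply that $(X,p)$ is isomorphic to the cone. They also give $R^1\pi_*\mathcal T=0$ for $\mathcal T=T_{\tilde X}(-\log S)$. Hence $H^2(T_X)$ injects into $H^2(\mathcal T)$.

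Since $K_{\tilde X}=-H$, we have $\mathcal T=\Omega^2(\log S)(H-S)$. The logarithmic Akizuki–Nakano theorem [AMPW] states that $H^i(\Omega^j(\log S)(\lceil D\rceil-S))=0$ for $i+j>3$, whenever $D$ is an ample $\mathbb Q$-divisor with fractional part supported on $S$. Taking $D=H-\varepsilon S$ gives $H^2(T_X)=0$.

Therefore $\operatorname{Def}X\to\operatorname{Def}(X,p)$ is smooth. The map $\mathcal H_d\to\operatorname{Def}X$ is smooth as well, because $H^2(\mathcal O_X)=H^1(\mathcal O_X(1))=0$. ∎

## 3. Smooth Points of $\mathcal H_d$

**Proposition 3.1.** *If $g\le5$, then $[X]$ is a smooth point on the component of $V_d$. If $g=6$ and $I_X$ is generated by quadrics, then $[X]$ is a smooth point on $B_{85}$.*

*Proof.* For $g\le5$, either $X$ is a complete intersection, or it is defined by five Pfaffians of degrees $2,2,2,3,3$ [BE]. In the second case the skew matrix has an entry of degree zero. Making this entry nonzero deforms $X$ to an intersection of three quadrics.

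For $g=6$, Lemma 2.1 and [BE] show that $X$ is defined by a quadric and the Pfaffians of a $5\times5$ matrix of linear forms. So $[X]\in B_{85}$.

Gorenstein ideals of codimension at most three have Cohen–Macaulay conormal modules [H], and this property passes to hypersurface sections. The coordinate ring $R$ of $X$ is a Gorenstein domain, so the obstruction module $T^2_R=\operatorname{Ext}^1_R(I_X/I_X^2,R)$ vanishes. ∎

**Proposition 3.2.** *If $g=7$, the ideal $I_X$ is generated by quadrics, and $X$ is not of del Pezzo type, then $[X]$ is a smooth point on $B_{98}$.*

*Proof.* By Lemma 2.1 we are in case (B) or (C). It suffices to verify the hypotheses of Lemma 2.2 and to show that $[X]\in B_{98}$.

*Case (B).* We have $N_\Sigma=\mathcal S(2)$, where $\mathcal S$ is the tautological bundle of rank five. By Bott's theorem, $h^0(\mathcal S(1))=16$ and $H^i(\mathcal S(-k))=0$ for $0\le i,k\le9$. The Koszul complex gives $h^0(N_C(-1))=16$ and $h^0(N_C(-2))=0$. So $X$ is a linear pullback of the affine cone $\hat\Sigma$, and $[X]\in B_{98}$.

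*Case (C).* The scroll has type $(2,1,1)$, since otherwise $|2H-F|$ has a rational curve in its base locus. It is thus a hyperplane section of $\mathbb P^1\times\mathbb P^3$, with $L=H-F$ pulled back from $\mathbb P^3$. With $N'=(T_{\mathbb P^1}\boxtimes T_{\mathbb P^3})|_C$ we have exact sequences
$$0\to\mathcal O_C(L)^2\to N_C(-1)\to N'(-1)\to0,$$
$$0\to\mathcal O_C(F-L)\to\mathcal O_C(F)^4\to N'(-1)\to0 .$$
The Koszul complex shows that no member of $|2L|$ contains $C$. So the map $\operatorname{Sym}^2H^0(\mathcal O_C(L))\to H^0(\mathcal O_C(2L))$ of ten-dimensional spaces is bijective. By duality, the first map of the second sequence is injective on $H^1$. Hence $h^0(N'(-1))=8$ and $h^0(N_C(-1))\le16$.

A section of $N'(-2)=T_{\mathbb P^3}(-2)|_C$ is a constant element of $\Lambda^2\mathbb C^4$ whose wedge with every point of the image of $C$ is zero. It therefore vanishes. Since $\mathcal O_C(-F)$ has no sections either, $h^0(N_C(-2))=0$.

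Now let $M$ and $N$ be generic $2\times4$ and $4\times2$ matrices. Define $K_\tau\subset\mathbb C^{16}$ by
$$MN=0,\qquad\Lambda^2M=\tau\,{*}\Lambda^2N .$$
For $\tau\ne0$ these are the equations of $\hat\Sigma$, written with respect to $\mathrm{Spin}_4\times\mathrm{Spin}_6$. The ideal of $C$ is generated by the six minors of the scroll and two rolled pairs of quadrics. This says that the cone over $C$ is a section of $K_0$ by nine linear forms.

By semicontinuity, the Hilbert function of $K_0$ is at least that of $\hat\Sigma$, which forces the nine forms to be a regular sequence. The equations $MN=0$ exclude translation invariance. So Lemma 2.2 shows that $X$ is a pullback of $K_0$. The pullbacks of $K_\tau$ by the same map have the same Hilbert polynomial for small $\tau$, and they deform $X$ into $B_{98}$. ∎

## 4. Divisors on Fourfolds of Minimal Degree

In this section $g=6$ or $7$, and $I_X$ is not generated by quadrics.

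### 4.1. Scrolls and Their Deformations

The fourfold $Y$ of Lemma 2.1 has a smooth surface section. One possibility is that $Y=\mathbb P(1,1,1,2,2)$, with coordinates $a,b,c,z_1,z_2$, and $X$ is a quintic. Such $X$ form an irreducible family of dimension $39+49=88$.

Otherwise $Y$ is a scroll of type $(d_1,\dots,d_4)$, the image of $\mathbb P(E)$ for $E=\bigoplus\mathcal O_{\mathbb P^1}(d_i)$. Here $d_1\ge\dots\ge d_4\ge0$, $d_2>0$ and $\sum d_i=g-2$. The Cox coordinates are $s,t$, of the fibre class $F$, and four *fibre variables* of classes $H-d_iF$. We call $d_i$ the *weight*, and we denote variables of weight zero by $z$.

The threefold $X$ is given by a section $f$ of $3H-(g-4)F$. By the rolling factors equations [Sch, St], deformations of the pair $(E,f)$ give deformations of $X$. The threefolds of a given type form an irreducible set $Z(d_1,\dots,d_4)$ of dimension
$$(g+2)^2-20-h^1(\operatorname{End}E)+h^0(\operatorname{Sym}^3E(4-g)).$$

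| $g$ | Types | Dimensions |
|---|---|---|
| 6 | $(1,1,1,1)$, $(2,1,1,0)$, $(2,2,0,0)$, $(3,1,0,0)$ | 84, 84, 84, 83 |
| 7 | $(2,1,1,1)$, $(2,2,1,0)$, $(3,1,1,0)$, $(3,2,0,0)$, $(4,1,0,0)$ | 96, 97, 96, 98, 99 |

In a one-parameter family of such threefolds, the fourfolds $Y$ vary flatly. Their smooth surface sections show that scrolls and Veronese cones do not specialize to one another. The ruling of a scroll is defined by $|K_Y+4H|=|(g-4)F|$, so it extends over the family. The family therefore comes from a deformation of $(E,f)$. In particular, *a type can only deform to types preceding it in the table*.

For the first type in each row, $H^1(\mathcal O_X(F))=H^2(\mathcal O_X)=0$. So the pencil $|F|$ extends to all deformations of $X$, and their curve sections remain trigonal. Thus $Z(1,1,1,1)$ and $Z(2,1,1,1)$ are open. Their points lie only on $B_{84}$ and $B_{96}$ respectively.

We use two remarks to deform $(E,f)$.

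**(D1)** Sections of $H$ and $H-F$ extend over any deformation of $E$, since $H^1(E(-1))=0$. Hence so does any polynomial in such sections. This covers every term of $f$ not involving a variable of weight zero.

**(D2)** If $j-k\in\{2,3\}$, a nonzero extension class $\xi\in H^1(\mathcal O(k-j))$ deforms a pair of weights $(j,k)$ to $(j-1,k+1)$. If $j-k=3$, we can choose $\xi$ with $s\xi=0$. Then $sx$ extends, where $x$ is the variable of weight $j$.

### 4.2. The Toric Equations

**Lemma 4.1.** *If $X$ is toric, then in suitable coordinates it has one of the following equations, where $m$ is a monomial:*

- *$az_1z_2=m(b,c)$ on the Veronese cone;*
- *$x_1x_2x_3=m(s,t)\,x_4^3$ on a scroll, with $x_4$ of weight $2$;*
- *$s\,x_1x_2x_3=t^{7-g}x_4^3$ on a scroll, with $x_4$ of weight $1$.*

*Here $x_1,\dots,x_4$ are the fibre variables in some order.*

*Proof.* The torus of $X$ acts on $Y$, and is conjugate to a subtorus of the torus of $Y$. So $X$ is given by $m_1=m_2$ for coprime monomials $m_1,m_2$.

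Suppose $v^2\mid m_1$ and $w^2\mid m_2$ for variables $v,w$. Since $X$ is normal, the locus $v=w=0$ has dimension at most one in $Y$. On the Veronese cone this is impossible. One monomial is then squarefree, and the first equation follows.

On a scroll, either $\{v,w\}=\{s,t\}$, or the type is $(d_1,d_2,0,0)$ and $v,w$ have weights $d_1,d_2$, say in this order. In the second case, the factor of $m_1$ in $s,t$ must be squarefree, and it has degree at least $2d_1-g+4\ge2$. So it equals $st$, and $d_1=d_2$. But then $m_2$ also involves $s$ or $t$, which contradicts coprimality.

Hence one monomial contains three distinct fibre variables, and the other contains the cube of the fourth. If that fourth variable has weight $e$, the two factors in $s,t$ have degrees $2-e$ and $3e-g+4$. So $e$ is $1$ or $2$. ∎

Call $X$ *special* if the vertex of $Y$ is a line and $f=\delta z_1z_2-\varphi$, with $\delta$ and $\varphi$ free of $z_1,z_2$. By the lemma, every toric $X$ for which the vertex of $Y$ is a line is special.

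Special threefolds of types $(3,1,0,0)$ and $(4,1,0,0)$ deform to special threefolds of types $(2,2,0,0)$ and $(3,2,0,0)$. In the first case every $f$ extends, special or not, because $H^1(\operatorname{Sym}^k(\mathcal O(3)\oplus\mathcal O(1))(-2))=0$ for $k\ge1$. In the second case we may assume $\delta=sx$ and use (D1) and (D2).

### 4.3. Deforming to Quadric Sections

**Lemma 4.2.** *Divide the coordinates into $u=(u_0,\dots,u_4)$ and $x=(x_0,\dots,x_{g-4})$. Let $q(u)$ and $Q(u,x)$ be quadrics, and let $\varphi_i(u)$ be forms of degree $2k_i+1$. Suppose that near some point of $X$ with $Q\ne0$, the threefold $X$ is the zero set of*
$$q=0,\qquad x_iQ^{k_i}=\varphi_i .$$
*Suppose also that the closure $Y'$ of the graph $x_i=\varphi_i/q^{k_i}$ is a del Pezzo fourfold. Then $X$ is a limit of quadric sections of fourfolds projectively equivalent to $Y'$.*

*Proof.* Replace $q=0$ by $q=\tau Q$. There are $g-2=\operatorname{codim}X$ equations, so near the given point the solution sets are threefolds tending to $X$ as $\tau\to0$.

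For $\tau\neq0$ they satisfy $x_i=\tau^{k_i}\varphi_i/q^{k_i}$. So they are open subsets of the sections of rescaled copies of $Y'$ by the quadrics $q=\tau Q$. The flat limit of these sections contains $X$ and has the same Hilbert polynomial, so it equals $X$. ∎

**Proposition 4.3.**

1. *A special threefold is a limit of quadric sections of cones, with vertex a line, over del Pezzo surfaces of degree $g-1$.*
2. $Z(3,1,1,0)\subset B_{97}$.
3. $Z(3,2,0,0)\subset B_{99}$.

*Proof.* We may take $X$ general in its family. In (1) we may also exclude the types $(3,1,0,0)$ and $(4,1,0,0)$, by §4.2.

Each remaining scroll has a variable $x$ of weight $g-4$. Put $x_i=s^{g-4-i}t^ix$. The other five coordinates $u_j$ satisfy one quadric $q$. Write $f=xQ-\varphi$ with $\varphi$ free of $x$, and represent $s^{g-4-i}t^i\varphi$ by a cubic $\varphi_i(u)$. We apply Lemma 4.2 with $k_i=1$. Then $Y'$ is the image of $\mathbb P^4$ under the cubics $qu_j,\varphi_i$, and it remains to identify this image.

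(1) On a scroll we have $u=(y_0,y_1,y_2,z_1,z_2)$, $q=y_0y_2-y_1^2$ and $\varphi=m(s,t)y^3$. The cubics $qy_j,\varphi_i$ span the plane cubics through the $10-g$ points $m=0$ of the conic $q=0$. So $Y'$ is the required cone.

On the Veronese cone, write $f=aQ-m(b,c)$, and put $(y_0,y_1,y_2)=(b^2,bc,c^2)$ and $x=(ab,ac,a^2)$. The equations are
$$x_0Q=bm,\qquad x_1Q=cm,\qquad x_2Q^2=m^2 .$$
The plane quintics that are double at the five points $m=0$ of the conic map $\mathbb P^2$ onto a quintic del Pezzo surface. They have a basis $q^2y_j,\ q\varphi_0,\ q\varphi_1,\ \varphi_2$, where $\varphi_0,\varphi_1,\varphi_2$ restrict to $bm,cm,m^2$ on the conic. So Lemma 4.2 applies with $k=(1,1,2)$.

(2) Here $\varphi=yw(y+w)$ and $q=y_0w_1-y_1w_0$. The eight products $y_iw_j(y_k+w_k)$ define a birational map $\mathbb P^3\dashrightarrow(\mathbb P^1)^3$, so they are linearly independent. Modulo $q$ they span the four $\varphi_i$. Together with $qz$ they therefore span our nine cubics, and $Y'$ is the cone over $(\mathbb P^1)^3$.

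(3) Here we may take $\varphi=y^2(sz_1+tz_2)$. The nine products of $y_0,y_1,y_2$ with
$$q,\qquad y_0z_1+y_1z_2,\qquad y_1z_1+y_2z_2$$
define a birational map $\mathbb P^4\dashrightarrow\mathbb P^2\times\mathbb P^2$. As in (2), they span our nine cubics. ∎

## 5. Toric Fano Threefolds of Degree Ten

**Proposition 5.1.** *The irreducible components meeting $\mathcal U_6$ are $B_{85}$, $B_{84}$, $B_{84}^\dagger$ and $B_{88}^\dagger$. Moreover, $Z(2,1,1,0)\subset B_{85}$ and $Z(3,1,0,0)\subset B_{84}^\dagger$.*

*Proof.* The set $\mathcal U_6$ is covered by $B_{85}$ and the families of §4.1. Of these, $Z(1,1,1,1)$ is open, and the Veronese family has the largest dimension, so both give components. The last inclusion was shown in §4.2.

For type $(2,1,1,0)$, the base locus of $|3H-2F|$ is the curve contracted to the vertex. A general $f$ contains the term $xz^2$, where $x$ has weight $2$. Its divisor is smooth, and the curve has normal bundle $\mathcal O(-1)^2$ in it. So a general $X$ has a single node.

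Gorenstein terminal Fano threefolds are smoothable [N]. Hence $Z(2,1,1,0)$ lies in a component of dimension greater than $84$. By §4.1 this is not $B_{88}^\dagger$, so it is $B_{85}$.

It remains to show that a general $X$ of type $(2,2,0,0)$ is not in $B_{85}$. Its equation is $f=x\,a(z)+y\,b(z)+\cdots$, where $a,b$ are coprime binary quadrics and the omitted terms have higher order in $x,y$. Thus $X$ is smooth away from the vertex line $\ell$, and has a transversal $A_1$ singularity at every point of $\ell$. Its normal cone is given by
$$x_i=bv_i,\qquad y_i=-av_i,\qquad v_0v_2=v_1^2 .$$
The $v_i$ have degree $-1$, so $\mathcal T^1_X=\mathcal O_\ell(-2)$. This sheaf has no sections. By induction on small extensions, every infinitesimal deformation of $X$ is locally trivial, so $X$ is not smoothable. ∎

*Proof of Theorem 1.1 for $d\le10$.* Proposition 3.1 settles $d\le8$ and the first row of Table 1. In the other rows, §4.1 excludes every component that is not listed. Membership in $B_{85}$ follows from Propositions 4.3(1) and 5.1, and membership in $B_{84}^\dagger$ from Proposition 5.1. Only membership in $B_{84}$ remains.

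For type $(2,1,1,0)$, with variables $x,y,w,z$, the equation is $ywz=mx^3$ or $(sx)yz=tw^3$. By (D1), both extend when $E$ is deformed to type $(1,1,1,1)$.

For the last row, it suffices to treat a special threefold $xz_1z_2=\varphi$ of type $(2,2,0,0)$. This is the limit, as $\varepsilon\to0$, of
$$z_1(xz_2-\varepsilon yz_1)=\varphi .$$
Write $E=G\otimes\mathbb C^2$ with $G=\mathcal O(2)\oplus\mathcal O$, where the two copies of $G$ have variables $(x,z_1)$ and $(\varepsilon y,z_2)$. The bracket is the canonical section of $(\Lambda^2G)(-2)\subset(\operatorname{Sym}^2E)(-2)$. It therefore extends when $G$ is deformed to $\mathcal O(1)^2$. By (D1), so do $z_1$ and $\varphi$. ∎

## 6. The Hilbert Scheme of Sextic del Pezzo Fourfolds

### 6.1. Linear Spaces on the Spinor Variety

For a cone $K$, let $\operatorname{Hom}_k(K)$ be the scheme of linear maps from $\mathbb C^k$ under which the equations of $K$ pull back to zero.

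**Lemma 6.1.** *The scheme $\operatorname{Hom}_5(\hat\Sigma)$ has two irreducible components, of dimensions $35$ and $33$. Maps of rank at most $3$ lie on both. All other maps are smooth points, and they are of three kinds:*

- *rank $5$, on the first component;*
- *rank $4$, on the first component;*
- *rank $4$, on the second component.*

*For these three kinds, the quadrics containing $\Sigma$ and singular along the image form a space of dimension $0$, $1$ and $2$ respectively.*

*Proof.* Put $V=\mathbb C^5$. In coordinates $(w,\alpha,v)\in\mathbb C\oplus\Lambda^2V\oplus\Lambda^4V$, with $\Lambda^4V\cong V^*$, the equations of $\hat\Sigma$ are
$$2wv=\alpha\wedge\alpha,\qquad\alpha(v)=0 .$$
Suppose the first basis vector maps to $(1,0,0)$. Then the images of the others have $v=0$ and arbitrary $w$, and their $\alpha$-parts form a point of $\operatorname{Hom}_4$ of the cone over $G(2,5)$.

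The same step leads from $G(2,5)$ to $\mathbb P^1\times\mathbb P^2$, and from there to $K=\{ab_1=ab_2=0\}\subset\mathbb C^3$. The three cones passed through are homogeneous away from the origin, of dimensions $11$, $7$ and $4$. So along the maps of rank at least $3$, our scheme is locally a bundle with fibre $\operatorname{Hom}_2(K)$. Its base is smooth and irreducible, of dimension $(11+4)+(7+3)+(4+2)=31$.

The fibre is the union of the linear spaces $a=0$ and $b_1=b_2=0$, of dimensions $4$ and $2$. It is smooth except at the origin, which corresponds to rank $3$. Maps of smaller rank are limits of maps of rank $3$.

In the three listed cases, the image is equivalent to $\mathbb C\oplus L$, where $L$ is respectively
$$e_1\wedge V,\qquad e_1\wedge\langle e_2,e_3,e_4\rangle,\qquad\Lambda^2\langle e_1,e_2,e_3\rangle .$$
The quadrics singular along it are the $\xi(\alpha(v))$ for which $\xi\in V^*$ contracts $L$ to zero. This gives the stated dimensions. ∎

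### 6.2. The Two Components

Let $\mathcal D$ be the open subscheme of the Hilbert scheme of $\mathbb P^8$ consisting of del Pezzo fourfolds.

**Proposition 6.2.** *The scheme $\mathcal D$ has two irreducible components, $\mathcal D_{64}$ and $\mathcal D_{62}$. They are the closures of the orbits of $\mathbb P^2\times\mathbb P^2$ and of the cone over $(\mathbb P^1)^3$.*

1. *If $Y$ is not a cone, it lies only on $\mathcal D_{64}$, and $\rho=0$.*
2. *If the vertex of $Y$ is a point, then $\mathcal D$ is smooth at $Y$. In this case $Y\in\mathcal D_{62}$ exactly when $\rho=2$.*
3. *If the vertex has positive dimension, then $Y$ lies on both components.*

*Proof.* **A normal form.** Choose coordinates $x_1,\dots,x_4,y_1,\dots,y_5$, and consider those $Y$ that miss $\{y=0\}$. Modulo $y$, the coordinate ring $R$ has Hilbert function $(1,4,1)$, so it is given by a nondegenerate quadratic form up to scale. Such forms make up a single $\mathrm{GL}_4$-orbit of dimension $9$. It is therefore enough to describe the fibre $\Phi$ over the standard form $\delta$. The following computation is valid in families.

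The ring $R$ is free over $\mathbb C[y]$ on $1,x_1,\dots,x_4,e$, with
$$x_ix_j=\delta_{ij}e+\sum_kc_{ijk}x_k+b_{ij}.$$
Here $c$ is linear and $b$ is quadratic in $y$. Let $\sigma\colon R\to\mathbb C[y]$ take the coefficient of $e$. There is a unique choice of $e$ with $\sigma(ex_k)=\sigma(e^2)=0$, and then $c_{ijk}=\sigma(x_ix_jx_k)$ is symmetric.

A translation $x_k\mapsto x_k+\ell_k(y)$ adds $6\ell_k$ to $\sum_ic_{iik}$. After a unique such translation, $c$ is a linear map from $\mathbb C^5$ to the $16$-dimensional space of harmonic cubics. The tensor
$$\sigma(x_ix_jx_kx_l)=\delta_{ij}b_{kl}+b_{ij}\delta_{kl}+\sum_nc_{ijn}c_{kln}\tag{6.1}$$
is totally symmetric. Comparing it with the tensor obtained by exchanging $j$ and $k$, and taking traces, expresses $b$ in terms of $c$. It follows that the vertex of $Y$ is $\mathbb P(\ker c)$.

**The spinor equations.** Let $\mathcal W$ be the space of quadratic forms on symmetric $4\times4$ matrices that vanish on matrices of rank one and have $\delta$ in their kernel. This is the space of Weyl tensors, an irreducible representation of $\mathrm O_4$ of dimension ten. Contracting (6.1) with $W\in\mathcal W$ gives
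$$q_W(c):=\sum_nW(c_n,c_n)=0,\qquad\text{where }c_n=(c_{ijn})_{i,j}.$$
The map $W\mapsto q_W$ is nonzero, and hence injective. To see this, take the cubic $x_1^3-3x_1x_2^2$ and $W=p_{12}+p_{34}-p_{13}-p_{24}$, where the $p_{ij}$ are the principal $2\times2$ minors.

Under $\mathrm{Spin}_4=\mathrm{SL}_2\times\mathrm{SL}_2$, the harmonic cubics form $S^3\boxtimes S^3$, and $\mathcal W=(S^4\boxtimes S^0)\oplus(S^0\boxtimes S^4)$. These are the restrictions of the half-spin and vector representations along
$$\mathrm{SL}_2\times\mathrm{SL}_2\to\mathrm{Spin}_5\times\mathrm{Spin}_5\to\mathrm{Spin}_{10}.$$
Each summand of $\mathcal W$ occurs exactly once in $\operatorname{Sym}^2(S^3\boxtimes S^3)$. So the $q_W$ are precisely the ten quadrics defining $\Sigma$.

Freeness of $R$ is a closed condition on $c$. Thus $\Phi$ is a closed subscheme of $\mathbb C^{20}\times\operatorname{Hom}_5(\hat\Sigma)$, where the first factor records the translation.

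**Quadratic relations.** The nine quadrics of $Y$ are the entries of the matrix $xx^t-\sum_nc_nx_n-b$, taken modulo $\delta$. Let $W$ be a quadratic relation among them. Setting $y=0$ shows that $W\in\mathcal W$.

The terms linear in $y$ give $W(xx^t,\sum_nc_nx_n)=0$. Pairing this cubic with any harmonic cubic $c'$ gives $\sum_nW(c'_n,c_n)=0$. So $q_W$ is singular along the image of $c$. In the three cases of Lemma 6.1 we therefore have $\rho\le0$, $\rho\le1$ and $\rho\le2$.

**Dimension count.** The two orbits in the statement have dimensions $80-16=64$ and $80-18=62$. They meet $\Phi$ in dimensions $20+35$ and $20+33$. So the first is dense in the first component of $\mathbb C^{20}\times\operatorname{Hom}_5(\hat\Sigma)$.

Members of the second orbit have a point as vertex. They have $\rho\ge2$, from the Plücker relations of two flattenings of a $2\times2\times2$ array. So they lie off the first component, and they are dense in the second.

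Hence $\Phi$ has the same support as $\mathbb C^{20}\times\operatorname{Hom}_5(\hat\Sigma)$, and coincides with it wherever the latter is smooth. By semicontinuity, $\rho\ge2$ on all of $\mathcal D_{62}$. The claims now follow from Lemma 6.1. ∎

## 7. Toric Fano Threefolds of Degree Twelve

### 7.1. Threefolds of del Pezzo Type

**Proposition 7.1.** *The four del Pezzo rows of Table 2 hold for all $X\in\mathcal U_7$.*

*Proof.* Write $X=Y\cap\{Q=0\}$. The resolution of $X$ is obtained by tensoring that of $Y$ with $Q$. So $Y$ is recovered from the linear syzygies of $X$, and it varies continuously with $X$.

The threefolds of del Pezzo type thus form an open subset of a $\mathbb P^{35}$-bundle over $\mathcal D$. In particular, $[X]\in B_{99}$ if and only if $Y\in\mathcal D_{64}$, and $[X]\in B_{97}$ if and only if $Y\in\mathcal D_{62}$.

Generation by quadrics is an open condition. By Proposition 3.2, the only other possible component is $B_{98}$. We show that $[X]\in B_{98}$ if and only if $X$ meets the vertex of $Y$.

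*Suppose $Y$ is not a cone.* The ten quadrics of $\Sigma$ satisfy a quadratic relation, so the same holds throughout $B_{98}\cap\mathcal U_7$. For $X$, such a relation reads
$$\lambda Q^2+Qq+W=0,$$
where $q\in I_Y$ is a quadric and $W$ is a quadratic expression in the quadrics of $Y$. Restricting to $Y$ gives $\lambda=0$. Then $q$ is singular along $Y$, so $q=0$. Since $\rho=0$, the relation is trivial, and $[X]\notin B_{98}$.

*Suppose the vertex is a point outside $X$.* Then $Y$ has coordinate ring $R_0[y]$, and $Q$ is monic in $y$. The surjection from $R_0[y]$ to the coordinate ring $R_X$ splits over $R_0$. So every homomorphism $I_Y\to R_X$ lifts to $R_0[y]$, and
$$h^0(N_X)\le h^0(N_Y)+35 .$$
By Proposition 6.2(2), the right side is the dimension of the del Pezzo locus at $[X]$. Hence $[X]$ is a smooth point, lying on only one of $B_{97}$ and $B_{99}$, and on no other component.

*Suppose $X$ contains a point $p$ of the vertex.* Then $Y$ is the cone with vertex $p$ over one of its hyperplane sections. By Proposition 6.2, this section is a limit of smooth sextic del Pezzo threefolds. Since $B_{98}$ is closed, we may assume that it is smooth and that $Q$ is a general quadric through $p$.

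Lemma 2.3 now applies, with a surface of degree $6$. It shows that two components of different dimensions pass through $[X]$. By Proposition 6.2(2), only one of them is $B_{97}$ or $B_{99}$. The other is $B_{98}$. ∎

### 7.2. Threefolds on Scrolls

The set $\mathcal U_7$ is covered by $B_{97}$, $B_{98}$, $B_{99}$ and the five families of §4.1.

**Lemma 7.2.** *The closure of $Z(2,2,1,0)$ is an embedded component of $\mathcal H_{12}$, contained in $B_{98}$. It contains every toric $X$ of a starred type.*

*Proof.* For type $(2,2,1,0)$ we have $f=zh+c$, with $h$ and $c$ free of $z$. A general $X$ is smooth away from the vertex $p$. Its projectivized tangent cone at $p$ is the smooth divisor $h=0$, of class $2H-3F$, on the scroll of type $(2,2,1)$. By adjunction this is a del Pezzo surface of degree $7$, so Lemma 2.3 applies.

A nearby threefold that keeps this singularity has embedding dimension $8$ there, so all its quadrics are singular at that point. It is not a cone, since the multiplicity is $7$ rather than $12$. It therefore lies on a singular scroll, which has type $(2,2,1,0)$ by §4.1.

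So $Z(2,2,1,0)$ is locally the preimage of the embedded point in Lemma 2.3. It has dimension $97$, and it lies in a component of dimension $98$. By §4.1 this component can only be $B_{98}$.

Next, let $X$ have type $(3,1,1,0)$, with $f=zh+c$ as above. This includes the toric case. For $G=\mathcal O(3)\oplus\mathcal O(1)^2$ and $k=2,3$ we have $H^1(\operatorname{Sym}^kG(-3))=0$. So $f$ extends when $G$ is deformed to type $(2,2,1)$.

Finally, let $X$ be special. We may assume that it has type $(3,2,0,0)$ and equation $xz_1z_2=\varphi$. Deform the weights $(2,0)$ of $y$ and $z_2$ to $(1,1)$. By (D1), we obtain a threefold of the preceding kind, with $z=z_1$. ∎

**Lemma 7.3.** *Let $X$ lie on a scroll as in §4. If $[X]\in B_{97}\cup B_{99}$, then $d_1\ge3$. If the type is $(3,1,1,0)$, then $[X]\notin B_{99}$.*

*Proof.* In the first case, $X$ lies on a flat limit $Y_0$ of del Pezzo fourfolds. This limit has pure dimension $4$ and degree $6$. It lies on nine independent quadrics, which span a hyperplane in the space of minors of the $2\times5$ matrix defining $Y$.

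At a common zero of these quadrics outside $Y$, the row space of the matrix is one fixed plane. Hence the support of $Y_0$ lies in $Y\cup\Pi$. Here $\Pi$ is the linear space defined by $sU+tU$, for some three-dimensional subspace $U\subset H^0(E(-1))$.

Since $X\not\subset\Pi$, the quintic $Y$ is a component of $Y_0$. Since $Y_0$ has degree $6$, it has another component, and so $\dim\Pi\ge4$. Thus $\dim(sU\cap tU)\ge2$. This gives a two-dimensional space $U'\subset H^0(E(-2))$ with $sU'+tU'\subset U$. Then $sU'\cap tU'\ne0$, so $H^0(E(-3))\neq0$.

For the second claim, note that the determinant is a cubic singular along $\mathbb P^2\times\mathbb P^2$. Passing to the limit, every $X\in B_{99}\cap\mathcal U_7$ admits a nonzero cubic whose partial derivatives lie in $I_X$. This cubic is singular along $Y$, so it contains every secant line of $Y$. For type $(3,1,1,0)$ the secant lines fill $\mathbb P^8$, a contradiction. ∎

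**Lemma 7.4.** *A special threefold of degree twelve does not lie on $B_{96}$.*

*Proof.* Otherwise $(E,f)$ deforms over $\mathbb C[[\tau]]$ to a pair $(\mathcal E,f)$ whose generic type is $(2,1,1,1)$. Lift $z_1,z_2$ to sections of $\mathcal E$, and let $\mathcal G$ be the quotient bundle of rank two.

The module $\Lambda=H^0(\mathcal E(-1))=H^0(\mathcal G(-1))$ is free of rank five. The kernel of the surjection $\Lambda\otimes\mathcal O\to\mathcal G(-1)$ is $\mathcal O(-1)^3$. Evaluation maps this kernel to $\langle z_1,z_2\rangle\otimes\mathcal O(-1)$, by a matrix over $\mathbb C[[\tau]]$ that vanishes at $\tau=0$ and has generic rank two. In suitable bases it is
$$k_1\mapsto\tau^iz_1',\qquad k_2\mapsto\tau^jz_2',\qquad k_3\mapsto0,\qquad1\le i\le j .$$

On the generic fibre, $f$ is a cubic in sections of $H-F$. So $f=\tau^{-n}c$, where $c\in\operatorname{Sym}^3\Lambda$ has nonzero reduction $\bar c$. Locally on $\mathbb P^1$, complete $k_1,k_2,k_3$ to a basis of $\Lambda\otimes\mathcal O$, and expand $c$ in this basis.

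The form $z_1z_2$ is not a multiple of $z_1'^2$. So $z_1'z_2'$ or $z_2'^2$ occurs in $f$ modulo $\tau$, which gives $n\ge i+j>j$. Since $f$ has no pole, its terms of degree at most one in $z'$ now show that
$$\bar c\in(k_3)+(k_1,k_2)^2\quad\text{at every point of }\mathbb P^1.\tag{7.1}$$

The lines $k_1=k_2=k_3=0$ sweep out a cubic scroll $T\subset\mathbb P^4$, of type $(2,1)$ or $(3,0)$. By (7.1), $\bar c$ vanishes on $T$, and its differential along each line is a multiple of $k_3$.

The hyperplanes $k_3=0$ form a pencil that cuts out the ruling, so they are not tangent to $T$ at a general point. Hence $\bar c$ is singular along $T$. The secant lines of $T$ fill $\mathbb P^4$, so $\bar c=0$, a contradiction. ∎

*Proof of Theorem 1.1 for $d=12$.* Propositions 3.2 and 7.1 give the first five rows of Table 2.

By Proposition 4.3 and Lemma 7.2, the families $Z(2,2,1,0)$, $Z(3,1,1,0)$ and $Z(3,2,0,0)$ lie in $B_{98}$, $B_{97}$ and $B_{99}$ respectively. The family $Z(2,1,1,1)$ is open, which gives the sixth row. The family $Z(4,1,0,0)$ has the maximal dimension $99$. So the irreducible components meeting $\mathcal U_7$ are exactly
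$$B_{96},\quad B_{97},\quad B_{98},\quad B_{99},\quad B_{99}^\dagger .$$

Let $X$ be toric of a starred type. We go through these components in turn.

- By Lemma 7.2, $[X]$ lies on $B_{98}$ and on the embedded component.
- By §4.1, $[X]$ lies on $B_{99}^\dagger$ exactly when the type is $(4,1,0,0)$.
- By Propositions 4.3 and 6.2(3), the types $(3,2,0,0)$ and $(4,1,0,0)$ lie on both $B_{97}$ and $B_{99}$, and the type $(3,1,1,0)$ lies on $B_{97}$. Lemma 7.3 excludes all other incidences with these two components.
- By Lemma 7.4, the types $(3,2,0,0)$ and $(4,1,0,0)$ do not lie on $B_{96}$.

It remains to place the other two types on $B_{96}$. For type $(2,2,1,0)$, with variables $x,x',y,z$, the equation is $xyz=mx'^3$ or $x(sx')z=y^3$. Deform the weights of $x'$ and $z$ to $(1,1)$. The variable $x$ is unaffected, and all other factors extend by (D1).

For type $(3,1,1,0)$, with variables $x,y,w,z$, the equation is $(sx)yz=w^3$. By (D2), we can deform the weights of $x$ and $z$ to $(2,1)$ so that $sx$ extends. The other factors extend by (D1).

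In both cases $X$ deforms to type $(2,1,1,1)$, so $[X]\in B_{96}$. ∎

**Remark.** Up to symmetry, Lemma 4.1 gives $1,4,3,4$ binomials for the last four rows of Table 1, and $3,3,1,2,1$ binomials for the last five rows of Table 2. These counts agree with the numbers of corresponding entries in [CI].

## References

[A] K. Altmann, *The versal deformation of an isolated toric Gorenstein singularity*, Invent. Math. 128 (1997).

[AMPW] D. Arapura, K. Matsuki, D. Patel, J. Włodarczyk, *A Kawamata–Viehweg type formulation of the logarithmic Akizuki–Nakano vanishing theorem*, arXiv:1806.01137.

[BE] D. Buchsbaum, D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[BRS] G. Brown, M. Reid, J. Stevens, *Tutorial on Tom and Jerry: the two smoothings of the anticanonical cone over $\mathbb P(1,2,3)$*, EMS Surv. Math. Sci. 8 (2021).

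[CDS] C. Ciliberto, T. Dedieu, E. Sernesi, *Wahl maps and extensions of canonical curves and K3 surfaces*, arXiv:1802.04618.

[CI] J. Christophersen, N. Ilten, *Hilbert schemes and toric degenerations for low degree Fano threefolds*, arXiv:1202.0510.

[CLM] C. Ciliberto, A. Lopez, R. Miranda, *Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds*, Invent. Math. 114 (1993).

[CPS] I. Cheltsov, V. Przyjalkowski, C. Shramov, *Hyperelliptic and trigonal Fano threefolds*, Izv. Math. 69 (2005).

[G] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962).

[H] J. Herzog, *Ein Cohen-Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul*, Math. Z. 163 (1978).

[KP] A.-S. Kaloghiros, A. Petracci, *On toric geometry and K-stability of Fano varieties*, arXiv:2009.02271.

[M] S. Mukai, *Curves and symmetric spaces, I*, Amer. J. Math. 117 (1995).

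[N] Y. Namikawa, *Smoothing Fano 3-folds*, J. Algebraic Geom. 6 (1997).

[P1] A. Petracci, *Some examples of non-smoothable Gorenstein Fano toric threefolds*, Math. Z. 295 (2020).

[P2] A. Petracci, *K-moduli of Fano 3-folds can have embedded points*, arXiv:2105.02307.

[RS] K. Ranestad, F.-O. Schreyer, *The variety of polar simplices*, arXiv:1104.2728.

[Sch] F.-O. Schreyer, *Syzygies of canonical curves and special linear series*, Math. Ann. 275 (1986).

[St] J. Stevens, *Rolling factors deformations and extensions of canonical curves*, Doc. Math. 6 (2001).
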